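\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,float}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=2pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\figurename}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\samp}{\mathcal{S}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mut}{\widetilde{\mu}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Sharp Quantum Chebyshev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

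\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the number of quantum samples needed to
estimate a mean with high confidence. Given a bound $\sigma^2$ on the variance,
$(1+o(1))\ln(1/\delta)/\eps$ calls to the sampler or its inverse are necessary
and sufficient to reach error $\eps\sigma$ with probability $1-\delta$. The
$o(1)$ term vanishes as $\eps$ and $\delta$ tend to $0$, at any relative speed and
uniformly over all distributions. For the relative error problem of Hamoudi and
Magniez, where $\E[X^2]\le\Delta^2\E[X]^2$, the complexity is
$(1+o(1))\sqrt{\Delta^2-1}\,\ln(1/\delta)/\eps$. The best previous algorithm, due
to Kothari and O'Donnell, is optimal up to an unspecified constant factor. When
nothing is known about the variance, we show that
$(3/2+o(1))\ln(1/\delta)/\eps$ samples suffice.

The main tool is an asymptotically lossless conversion of a quantum sampler,
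garbage included, into a phase oracle for a real vector. This vector encodes both
the mean of the frequent outcomes and the amplitudes of the rare ones, so the same
samples can serve to measure all of them.
\end{abstract}

\section{Introduction}

\paragraph{Motivations and background}
A Monte Carlo computation estimates the mean $\mu$ of a random variable $X$ about
which little is known, except that it has a finite variance $\sigma^2$. Its cost
is the number of samples needed to reach error $\eps\sigma$ with probability
$1-\delta$. Classically, this number is known to first order. Catoni \cite{Cat12}
showed that it is $(2+o(1))\ln(1/\delta)/\eps^2$ when the variance is given, and
Lee and Valiant \cite{LV21} obtained the same constant when it is not.

A quantum algorithm that can run the sampling procedure and its inverse needs
quadratically fewer samples in terms of $\eps$. Amplitude estimation \cite{BHMT02}
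achieves this for Bernoulli variables. Heinrich \cite{Hei02} and Montanaro
\cite{Mon15} extended it, with logarithmic losses, to variables of bounded
variance. The Quantum Chebyshev Inequality of Hamoudi and Magniez \cite{HM19}
gives \emph{relative} error $\eps$ with $\widetilde O(\Delta/\eps)$ samples for a
non-negative $X$ with $\E[X^2]\le\Delta^2\mu^2$, up to a further logarithmic
dependence on prior bounds on $\mu$. Hamoudi \cite{Ham21} then called an
$n$-sample estimator \emph{quantum sub-Gaussian} if
\begin{equation}\label{eq:subg}
  \Pb\left(|\mut-\mu|>K\cdot\frac{\sigma\ln(1/\delta)}{n}\right)\le\delta
\end{equation}
for a constant $K$, and obtained \eqref{eq:subg} with $K$ polylogarithmic in $n$.
Kothari and O'Donnell \cite{KO23} made $K$ an absolute constant. These last two
estimators need no prior information.

The order of growth is therefore settled, and what remains is the value of $K$. It
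is understood for phase and amplitude estimation, where prolate spheroidal and
Kaiser windows are asymptotically optimal \cite{IH09,BSG24}. However, reducing a
variable with values in $[a,b]$ to a Bernoulli variable replaces $\sigma$ with
$\sqrt{(\mu-a)(b-\mu)}$, which can be arbitrarily larger. To our knowledge, the
optimal constant for general distributions has not been determined before.

\paragraph{Sharp Quantum Chebyshev Inequality}
Our main result (Theorem~\ref{thm:main}) is that \eqref{eq:subg} holds with
$K=1+o(1)$, as $\delta\to0$ and $n/\ln(1/\delta)\to\infty$, when $\sigma$ is a
known upper bound on the standard deviation. The same holds with the \emph{true}
standard deviation, provided that it is known to within a factor
$\delta^{-o(1)}$. No assumption is made on the range or on higher moments. The
constant $1$ cannot be lowered (Theorem~\ref{thm:lower}). This is the quantum
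counterpart of Catoni's theorem.

The difficulty comes from outcomes of size about $\sigma/\eps$ and probability
about $\eps^2$. They can carry a constant fraction of the variance, and discarding
them can move the mean by a constant fraction of $\eps\sigma$. Estimating them
separately is also too expensive, since the cost then depends on the \emph{sum} of
the standard deviations of the parts. We avoid both losses by estimating all the
parts at once.

We split the outcomes into a bounded \emph{bulk} and rare \emph{buckets}, and
describe the distribution by a real vector $v$. One coordinate of $v$ is the
rescaled mean of the bulk. Each bucket of probability $p_j$ contributes a randomly
oriented vector of length $\sqrt{p_j}$ in $\R^4$. We show
(Proposition~\ref{prop:probe}) that the phase oracle
$\ket k\mapsto e^{i\ip kv}\ket k$, for $|k|\le t$, can be simulated with about $t$
samples. The random orientations provide a consistent way to store the garbage of
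the sampler, and in dimension four this costs no constant factor
(Lemma~\ref{lem:sphere}). A call of strength $t\approx\ln(1/\delta)/\eps$ locates
a low-dimensional projection of $v$ in a ball of radius $\eps/2$
(Lemma~\ref{lem:read}). The mean is essentially a quadratic function of this
projection, with a gradient of length about $2\sigma$. This gives error
$\eps\sigma$.

Several ingredients come from earlier work. Reading a vector from a linear phase
is Jordan's method \cite{Jor05}, which was applied to multivariate means in
\cite{CHJ22}. Geometric buckets appear in \cite{Hei02,Mon15}. Keeping the
randomness of an oracle in superposition, and in the Fourier basis, follows
Zhandry \cite{Zha19}. Replacing an unknown state by the symmetric subspace of its
copies is an idea used by Ji, Liu and Song \cite{JLS18}. Our Hamiltonian
simulation is that of Berry, Motlagh, Pantaleoni and Wiebe \cite{BMPW24}. The new
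steps are the lossless simulation of Proposition~\ref{prop:probe} and the
reduction of mean estimation to it.

\paragraph{Applications}
We first return to the relative error problem of \cite{HM19}. We solve it with
$(1+o(1))\sqrt{\Delta^2-1}\,\ln(1/\delta)/\eps$ samples
(Theorem~\ref{thm:rel}), which is optimal including the constant. We then consider
the setting of \cite{Ham21,KO23}, where no bound on the variance is given, and
obtain $K=3/2+o(1)$ (Theorem~\ref{thm:free}). In this second setting we do not
determine the optimal constant: it lies between $1$ and $3/2$.

\section{Preliminaries}

\subsection{Computational model}

We use the sampling model of \cite{HM19}, and we allow negative values.

\begin{defn}
A \emph{sampler} for a random variable $X$ with values in a finite set
$\Omega\subset\R$ is a unitary $\samp$ on $\Hil=\Hil_g\otimes\Hil_\Omega$ such that
\[
  \samp\ket0=\ket\psi=\sum_{x\in\Omega}\sqrt{\Pb(X=x)}\,\ket{\psi_x}\ket x
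\]
for some unknown unit vectors $\ket{\psi_x}$. Each call to $\samp$ or to
$\samp^{-1}$, controlled or not, counts as one \emph{quantum sample}. We write
$\mu$, $\sigma^2$ and $\phi^2$ for the mean, the variance and the second moment of
$X$.
\end{defn}

Sample counts are worst-case. Operations that do not depend on $\samp$ are free,
and we make no claim about their gate complexity. A function of the outcome is
identified with a diagonal operator on $\Hil$. Any randomized post-processing of
$X$ has a sampler that calls $\samp$ once. For convenience we use registers
indexed by a ball of $\R^D$. They can be replaced by a fine grid, with arbitrarily
small error and no additional sample.

We set $\Lambda=\ln(1/\delta)$ and assume $\Lambda\ge1$. The Euclidean norm is
denoted by $|\cdot|$. The parameter $\eta>0$ measures the distance to the optimal
constant, and it is assumed to be smaller than a suitable absolute constant unless
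a range is specified. The notation $O(\cdot)$ hides absolute constants, whereas
$O_\eta(\cdot)$, $c_\eta$ and $C_\eta$ may depend on $\eta$ only. For the upper
bounds it is enough to obtain the stated error and cost up to factors $1+O(\eta)$,
with failure probability $O_\eta(\delta)$. One then rescales $\eta$, $\eps$ and
$\delta$, which changes $\Lambda$ by $O_\eta(1)\le\eta\Lambda$.

The next result is needed only for the applications in Section~\ref{sec:app}.

\begin{fact}[{\cite[Theorem 1.1]{KO23}}]\label{fact:KO}
For $0<\alpha\le1$, one can estimate $\mu$ with error $\alpha\sigma$ and success
probability $1-\delta$ using $O(\Lambda/\alpha)$ quantum samples, without knowing
$\sigma$.
\end{fact}

\subsection{Hamiltonian simulation and phase readout}

The first tool is the Hamiltonian simulation algorithm of \cite{BMPW24}, built on
qubitization \cite{LC19}. Since its leading constant matters here, we prove the
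version that we need in Appendix~\ref{app:sim}.

\begin{lem}\label{lem:sim}
Let $\Sigma$ be a known Hermitian operator on $\Hil\otimes\mathcal K$ with
$\|\Sigma\|\le\tau$, and let $A=\bra\psi\Sigma\ket\psi$, which acts on
$\mathcal K$. For $0<\xi<1$, the map
$\ket\psi\ket u\mapsto\ket\psi\,e^{iA}\ket u$ can be implemented with error $\xi$
in operator norm using $2(1+\eta)\tau+O_\eta(\log(2/\xi))$ quantum samples.
\end{lem}

A \emph{probe of strength $t$} for a vector $v\in\R^D$ is one application of
$\ket k\mapsto e^{i\ip kv}\ket k$ to a register indexed by
$\{k\in\R^D:|k|\le t\}$. The second tool is a multidimensional version of phase
estimation with a Kaiser-type window.

\begin{lem}\label{lem:read}
Let $r>0$ and $0<\eta\le1/2$. A single probe of strength
\[
  t=\frac{\ln(4/\delta)+D}{2(1-\eta^2)r}+\frac{D}{\eta r}
\]
yields an estimate $\widetilde v$ such that $|\widetilde v-v|\le r$ with
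probability at least $1-\delta$.
\end{lem}

\begin{proof}
Let $t'$ be the first term of $t$, let $h=\eta r/\sqrt D$, and define
\[
  G(z)=\cos\Bigl(t'\sqrt{z_1^2+\dots+z_D^2-r^2}\Bigr)\,
       \prod_{a=1}^D\frac{\sin(z_a/h)}{z_a/h}.
\]
This function is entire, and square integrable on $\R^D$. Every complex vector
$\zeta$ satisfies $|\mathrm{Im}(\sum_a\zeta_a^2)^{1/2}|\le|\mathrm{Im}\,\zeta|$.
Taking $\zeta=(z,ir)$ and using $t=t'+\sqrt D/h$, we get
$|G(z)|\le e^{t'r+t|\mathrm{Im}\,z|}$. By the Paley--Wiener theorem, the Fourier
transform of $G$ is supported in the ball of radius $t$. We prepare this Fourier
transform, apply the probe, invert the transform and measure. The outcome has
density $G(\,\cdot-v)^2/\|G\|_2^2$.

For real $z$ with $|z|>r$ the cosine is bounded by $1$, so
$\int_{|z|>r}G^2\le(\pi h)^D$. On the cube $[-h,h]^D$ we have $|z|\le\eta r$, so
$G(z)\ge\frac12e^{(1-\eta^2)t'r}(\sin1)^D$. Since $\pi/(2\sin^21)<e$, the failure
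probability is at most $4e^{D-2(1-\eta^2)t'r}=\delta$.
\end{proof}

\section{Sharp quantum Chebyshev's inequality}

We first show how to simulate probes with a sampler. We then use them to estimate
the mean.

\subsection{From samples to probes}

\begin{defn}\label{def:split}
A \emph{regular splitting} of a sampler consists of a partition of its outcomes
into a \emph{bulk} and $d$ \emph{buckets}, a real function $Y_0$ of the outcome
that vanishes outside the bulk, and a number $s>0$, such that
\[
  \sum_{j=1}^dp_j\le\eta^2,\qquad \E[Y_0^2]\le s^2,\qquad
  |\E[Y_0]|\le\eta s,\qquad |Y_0|\le s/\eta^2,
\]
where $p_j$ is the probability of bucket $j$. Its \emph{hidden vector} is
\[
  v=(v_0,v_1,\dots,v_d)=\Bigl(\frac{\E[Y_0]}{2s},\ \sqrt{p_1}\,\omega_1,\ \dots,\
  \sqrt{p_d}\,\omega_d\Bigr)\in\R\times(\R^4)^d,
\]
where $\omega_1,\dots,\omega_d$ are independent and uniform on the unit sphere
$S^3\subset\R^4$.
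\end{defn}

The reason for choosing $S^3$ is the factor $1/2$ in the following lemma.

\begin{lem}\label{lem:sphere}
For $k\in\R^4$, multiplication by $\ip k\omega$ on $L^2(S^3)$ can be written
$R+R^\dagger$, where $R$ maps the spherical harmonics of degree $\ell$ to those of
degree $\ell+1$, and $\|R\|\le|k|/2$.
\end{lem}

\begin{proof}
By rotation and scaling, assume $k=(1,0,0,0)$. A standard orthogonal basis of
$L^2(S^3)$ \cite[Chapter 1]{DX13} consists of the products
$C_a^{(\lambda)}(\omega_1)\,h(\omega_2,\omega_3,\omega_4)$ for integers $a\ge0$ and
$\lambda\ge1$. Here $C_a^{(\lambda)}$ is a Gegenbauer polynomial, and $h$ runs
over an orthogonal basis of the homogeneous harmonic polynomials of degree
$\lambda-1$. Such a product is a spherical harmonic of degree $a+\lambda-1$. Fix
$h$ and call the normalized products $f_a$. The Gegenbauer recurrence reads
\[
  \omega_1f_a=\alpha_af_{a+1}+\alpha_{a-1}f_{a-1},\qquad
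  \alpha_a^2=\frac14\cdot\frac{(a+1)(a+2\lambda)}{(a+\lambda)(a+\lambda+1)},
\]
with $f_{-1}=0$. In the last fraction, the denominator exceeds the numerator by
$\lambda(\lambda-1)\ge0$. Hence $R:f_a\mapsto\alpha_af_{a+1}$ has norm at most
$1/2$.
\end{proof}

\begin{prop}\label{prop:probe}
Consider a sampler with a known regular splitting. Let $\mathcal A$ be an adaptive
algorithm that makes $m$ probes, of predetermined strengths with sum $T\ge2$, to
one random draw of the hidden vector. The output distribution of $\mathcal A$ can
be reproduced within total variation distance $\delta$ using
\[
  (1+O(\eta))\,T+O_\eta\bigl(m\log(mT/\delta)\bigr)
\]
quantum samples.
\end{prop}

\begin{proof}
We defer the measurements of $\mathcal A$, and we write $k=(k_0,k_1,\dots,k_d)$
for the content of the probe register.

\emph{Step 1: purifying the orientations.}
Let $\F=L^2((S^3)^d)=\bigoplus_{\ell\in\mathbb N^d}\F_\ell$, where $\F_\ell$ is
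spanned by the products of harmonics of degrees $\ell_1,\dots,\ell_d$. We write
$\|\ell\|_1=\sum_j\ell_j$. The output distribution of $\mathcal A$ is unchanged if
we add a register $\F$, initialized to the constant function, and let $\ip kv$ act
on it by multiplication. By Lemma~\ref{lem:sphere}, this multiplication operator
is
\begin{equation}\label{eq:gen}
  k_0v_0+\sum_{j=1}^d\sqrt{p_j}\,(R_j+R_j^\dagger),\qquad
  R_j\F_\ell\subseteq\F_{\ell+e_j},\qquad\|R_j\|\le|k_j|/2.
\end{equation}
Set $N=\lceil e^2\eta T+\ln(6/\delta)\rceil$ and
$\F'=\bigoplus_{\|\ell\|_1\le N}\F_\ell$. Let $G_k$ be the compression of
\eqref{eq:gen} to $\F'$. From now on, $R_j$ also denotes the compressed operator.

We claim that using $e^{iG_k}$ in every probe changes the final state by at most
$\delta/3$. The scalar $k_0v_0$ gives the same phase in both computations. The
rest of \eqref{eq:gen} has norm at most $\sum_j\sqrt{p_j}|k_j|\le\eta|k|$, and it
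changes $\|\ell\|_1$ by one. Expand the exponentials of this part in Taylor
series. The terms of total order $a\le N$ are identical in the two computations.
The terms of total order $a>N$ have total norm at most $(\eta T)^a/a!\le e^{-a}$.
The difference is thus at most $2e^{-N}\le\delta/3$.

\emph{Step 2: storing the garbage.}
The simulator holds the register $\F'$, one \emph{working cell} and $N$
\emph{memory cells}, where each cell is a copy of $\Hil$. Let $P_j$ be the
projector on bucket $j$, and write $P_j\ket\psi=\sqrt{p_j}\ket{g_j}$ for a unit
vector $\ket{g_j}$ in the range of $P_j$. Define an isometry $\iota$ by
\[
  \iota f=f\otimes\ket{\Phi_\ell}\quad\text{for }f\in\F_\ell,\qquad
  \ket{\Phi_\ell}=\ket{g_1}^{\otimes\ell_1}\cdots\ket{g_d}^{\otimes\ell_d}
  \ket\psi^{\otimes(N-\|\ell\|_1)}.
\]
For $\|\ell\|_1<N$, there is a permutation $\pi_{\ell,j}$ of the $N+1$ cells that
depends only on $(\ell,j)$ and sends $\ket{g_j}\ket{\Phi_\ell}$ to
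$\ket\psi\ket{\Phi_{\ell+e_j}}$. With $P_j$ and $Y_0$ acting on the working cell,
we define the known operators
\[
  W_j=\sum_{\|\ell\|_1<N}R_j|_{\F_\ell}\otimes\pi_{\ell,j}P_j,\qquad
  W=\sum_{j=1}^dW_j,\qquad Z_k=\frac{k_0}{2s}Y_0+W+W^\dagger.
\]
By construction,
\[
  W(\ket\psi\otimes\iota f)=\sum_j\sqrt{p_j}\,\ket\psi\otimes\iota R_jf,\qquad
  W^\dagger(\ket\psi\otimes\iota f)=\sum_j\ket{g_j}\otimes\iota R_j^\dagger f.
\]
Since $\langle\psi|g_j\rangle=\sqrt{p_j}$, we obtain the exact identity
\begin{equation}\label{eq:inter}
  \bra\psi Z_k\ket\psi\,\iota=\iota\,G_k.
\end{equation}
The summands of $W_j$ have orthogonal domains and orthogonal ranges, so
$\|W_j\|\le|k_j|/2$. Moreover, the range of $W_j^\dagger$ lies in that of $P_j$.
Therefore
\begin{equation}\label{eq:W}
  \|W\|^2\le\frac14\sum_{j\ge1}|k_j|^2\qquad\text{and}\qquad
  W=WP,\quad\text{where }P=\sum_jP_j.
\end{equation}

\emph{Step 3: reducing the norm.}
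We now replace $Z_k$ by an operator of norm close to $|k|/2$. Add $M$
\emph{reference cells}, each in the state $\ket\psi$. Call a tuple of $M+1$
outcomes \emph{typical} if the averages of $Y_0^2$, $Y_0$ and $P$ over the tuple
have absolute values at most $(1+\eta)s^2$, $2\eta s$ and $4\eta^2$ respectively.
Let $Q$ be the projector on the symmetric states of the working and reference
cells that are supported on typical tuples. It does not depend on $\samp$. By
Definition~\ref{def:split} and Hoeffding's inequality,
\begin{equation}\label{eq:beta}
  \bigl\|(I-Q)\ket\psi^{\otimes(M+1)}\bigr\|\le\beta:=2e^{-\eta^{10}M/2}.
\end{equation}
If $h$ is a function of the outcome in the working cell, then $QhQ=Q\bar hQ$ by
symmetry, where $\bar h$ is the average of $h$ over the $M+1$ cells. Consequently,
\[
  \|Y_0Q\|^2\le(1+\eta)s^2,\qquad\|QY_0Q\|\le2\eta s,\qquad\|PQ\|\le2\eta.
\]
Together with \eqref{eq:W}, this gives $\|WQ\|\le\eta|k|$ and
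$\|QZ_kQ\|\le3\eta|k|$. The ranges of $Y_0$ and $W^\dagger$ are orthogonal, since
the working cell is in the bulk for the first and in a bucket for the second. Thus
\[
  \|Z_kQ\|\le\frac12\Bigl((1+\eta)k_0^2+\sum_{j\ge1}|k_j|^2\Bigr)^{1/2}+\|WQ\|
  \le(1+3\eta)\frac{|k|}2.
\]
Define $\Sigma_k=Z_k-(I-Q)Z_k(I-Q)$. It is the sum of $QZ_kQ$ and of a block
off-diagonal operator of norm $\|(I-Q)Z_kQ\|$, so
\begin{equation}\label{eq:norm}
  \|\Sigma_k\|\le(1+9\eta)\,|k|/2.
\end{equation}

\emph{Step 4: the simulation.}
Let $Ef=\ket\psi^{\otimes M}\otimes\iota f$ and $A_k=\bra\psi\Sigma_k\ket\psi$.
Equations \eqref{eq:inter} and \eqref{eq:beta} give
$\|A_kE-EG_k\|\le\beta\|Z_k\|\le\beta|k|/\eta^2$. Integrating the derivative of
$x\mapsto e^{ixA_k}Ee^{i(1-x)G_k}$ over $[0,1]$, we deduce that
\[
  \|e^{iA_k}E-Ee^{iG_k}\|\le\beta|k|/\eta^2.
\]
We choose $M=O_\eta(\log(T/\delta))$ such that $\beta T/\eta^2\le\delta/3$.

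The simulator initializes $\F'$ to the constant function and every cell to
$\ket\psi$, which takes $N+M+1$ samples. It answers a probe of strength $t$ by
applying Lemma~\ref{lem:sim} to $\Sigma_k$ controlled on $k$, with
$\tau=(1+9\eta)t/2$ and $\xi=\delta/(3m)$. By the triangle inequality, its final
state is within $2\delta/3$ of the image of the compressed computation of Step~1
under the isometry $\ket\psi\otimes E$. This isometry does not act on the
registers of $\mathcal A$, so the output distribution is within $\delta$ of the
ideal one. The number of samples is
$N+M+1+(1+\eta)(1+9\eta)T+O_\eta(m\log(6m/\delta))$, as claimed.
\end{proof}

\begin{rem}\label{rem:cost}
The bound \eqref{eq:norm} does not depend on the distribution. The simulator is
therefore well defined, and has the same cost, when the splitting fails to be
regular.
\end{rem}

\subsection{Estimating the mean}

Algorithm~\ref{alg:main} builds a regular splitting from classical samples. The
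number of buckets grows as $\log(1/\eps)$, which may be too large a dimension for
Lemma~\ref{lem:read}. We therefore estimate the buckets of small value roughly,
and use these estimates to merge them with the bulk into one coordinate. Almost
all of the samples are spent on the single probe of Step~4.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.94\textwidth}\small
\textbf{Input:} a sampler $\samp$, two values $0<L\le H$, three parameters
$\eps,\delta,\eta$. Let $r=\eps/2$.\\
\textbf{Output:} an estimate $\mut$ of $\mu$.
\begin{enumerate}[leftmargin=*]
\item Draw $\lceil\eta^{-8}\ln(2/\delta)\rceil$ classical samples. Let $J=[a,a']$
be the interval between their quantiles of orders $\eta^2/4$ and $1-\eta^2/4$, and
let $y$ be the average of the samples that lie in $J$. Set $Y=X-y$,
$Y_0=Y\mathbf 1_{X\in J}$ and $b=a'-a+L$. Let $s^2$ be the empirical mean of
$Y_0^2$ plus $\eta^3b^2$.

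\item Let $x_1,\dots,x_d$ be the numbers $\pm(1+\eta)^iL$ for $i=0,1,\dots$, up to
the first $i$ with $(1+\eta)^iL\ge H/(\eta r)$. When $X\notin J$, clip $Y$ to the
range of the grid $\{0,x_1,\dots,x_d\}$, and round it at random and without bias
to one of the two enclosing grid points. Bucket $j$ is the event that $X\notin J$
and the result is $x_j$. All other outcomes form the bulk. The probes below are
made to the hidden vector $v$ of this splitting, by means of
Proposition~\ref{prop:probe}.

\item Set $u_j=r|x_j|/(\eta^6L)$. Call $j$ \emph{low} if $u_j\le1$, and
\emph{high} otherwise. For each low $j$, use Lemma~\ref{lem:read} (with $1/2$ in
place of $\eta$) to get an estimate $\widehat v_j$ of $v_j$, with radius
$r_j=r/(\eta^2u_j^{1/4})$ and failure probability $\delta u_j$.

\item Define $c$ by $c_0=s$, $c_j=x_j\widehat v_j$ for low $j$, and $c_j=0$ for
high $j$. Use Lemma~\ref{lem:read} to get an estimate $\widetilde w$ of
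$w=\bigl(\ip cv/|c|,\ (v_j)_{j\text{ high}}\bigr)$, with radius $r$ and failure
probability $\delta$.

\item For $z=(z_0,(z_j)_{j\text{ high}})$, let
\[
  q(z)=y-\sum_{j\text{ low}}x_j|\widehat v_j|^2+2|c|z_0
       +\sum_{j\text{ high}}x_j|z_j|^2,\qquad
  \gamma(z)=\bigl(|c|,\ (x_jz_j)_{j\text{ high}}\bigr).
\]
\underline{Output}
$\mut=\max\{\,q(z)-2r|\gamma(z)|:\ |z-\widetilde w|\le r\,\}$.
\end{enumerate}
\end{minipage}}
\caption{mean estimation with the optimal leading constant.}
\label{alg:main}
\end{figure}

\begin{thm}\label{thm:main}
For every $\eta>0$ there is a constant $C_\eta$ with the following property.
Suppose that $0<L\le H$, $\eps\le1/C_\eta$ and
$\ln(1/\delta)\ge C_\eta\ln(2H/L)$. Then Algorithm~\ref{alg:main}, with rescaled
parameters, uses at most
\[
  (1+\eta)\,\frac{\ln(1/\delta)}{\eps}
\]
quantum samples. For every sampler with $\sigma\le H$, its output satisfies
$|\mut-\mu|\le\eps\max(\sigma,L)$ with probability at least $1-\delta$.
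\end{thm}

\begin{proof}
Write $\sigma_*=\max(\sigma,L)\le H$.

\emph{The splitting is regular.}
By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90}, the empirical
distribution function in Step~1 is uniformly within $\eta^4$ of the true one,
except with probability $\delta$. Assume that this is the case. Then
$\Pb(X\notin J)\le\eta^2$, while $\Pb(X\le a)$ and $\Pb(X\ge a')$ are both at least
$\eta^2/8$. Chebyshev's inequality gives $b\le7\sigma_*/\eta$.

As functions of $X$, the variables $Y_0$ and $Y_0^2$ have total variations at most
$2b$ and $2b^2$. By summation by parts, their empirical and true means differ by
at most $2\eta^4b$ and $2\eta^4b^2$. The empirical mean of $Y_0$ is zero, so
\[
  |\E[Y_0]|\le2\eta^4b,\qquad
  \E[Y_0^2]\le s^2\le\E[Y_0^2]+O(\eta)\sigma_*^2.
\]
Since $s\ge\eta^{3/2}b$ and $|Y_0|\le b$, the four conditions of
Definition~\ref{def:split} hold.

\emph{The rounding is harmless.}
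By the Cauchy--Schwarz inequality,
$|\E[Y]|\le2\eta^4b+\eta(\sigma+|\E[Y]|)$. Hence $|\E[Y]|=O(\eta\sigma_*)$ and
$\E[Y^2]\le(1+O(\eta))\sigma_*^2$. Clipping moves the mean by at most
$\eta r\,\E[Y^2]/H=O(\eta r\sigma_*)$, and rounding does not move it. A rounded
value has magnitude at most $\max((1+\eta)|Y|,L)$, and rounding takes place with
probability at most $\eta^2$. Using $\E[Y_0]=2sv_0$ and $p_j=|v_j|^2$, we obtain
\begin{equation}\label{eq:moments}
  \mu=y+2sv_0+\sum_jx_j|v_j|^2+O(\eta r\sigma_*),\qquad
  s^2+\sum_jx_j^2|v_j|^2\le(1+O(\eta))\sigma_*^2.
\end{equation}

\emph{The error.}
By Proposition~\ref{prop:probe}, it suffices to analyze Steps 3--5 with exact
probes and an arbitrary fixed value of the orientations $\omega_j$. The vectors
$v_j$ and $w$ are orthogonal projections of $v$, written in orthonormal
coordinates, so probing them amounts to probing $v$ with the same strength.

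The numbers $u_j$ form two geometric sequences of ratio $1+\eta$. Thus
$\sum_{j\text{ low}}u_j^\alpha=O(1/\eta)$ for all $\alpha\ge1/8$. In particular,
all the estimates in Steps 3 and 4 succeed, except with probability
$O(\delta/\eta)$, and
\begin{equation}\label{eq:low}
  \sum_{j\text{ low}}|x_j|r_j^2=\eta^2rL\sum_{j\text{ low}}u_j^{1/2}=O(\eta rL),
  \qquad
  \sum_{j\text{ low}}x_j^2r_j^2=\eta^8L^2\sum_{j\text{ low}}u_j^{3/2}=O(\eta^7L^2).
\end{equation}
For each low $j$, substitute
$|v_j|^2=2\ip{\widehat v_j}{v_j}-|\widehat v_j|^2+|v_j-\widehat v_j|^2$ in the
first part of \eqref{eq:moments}. The first part of \eqref{eq:low} then shows that
$\mu=q(w)+O(\eta r\sigma_*)$. The second parts of \eqref{eq:moments} and
\eqref{eq:low}, with the triangle inequality, show that
$|\gamma(w)|\le(1+O(\eta))\sigma_*$.

The point $w$ lies in the ball of Step~5, so $\mut\ge q(w)-2r|\gamma(w)|$. Any
point $z$ of this ball satisfies $|z-w|\le2r$, and therefore
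\[
  q(z)-q(w)=\ip{\gamma(z)+\gamma(w)}{z-w}\le2r|\gamma(z)|+2r|\gamma(w)|.
\]
It follows that $\mut\le q(w)+2r|\gamma(w)|$. Since $2r=\eps$, we conclude that
$|\mut-\mu|\le(1+O(\eta))\eps\sigma_*$.

\emph{The cost.}
The probes of Step~3 have total strength
\[
  O\Bigl(\frac{\eta^2}{r}\sum_{j\text{ low}}u_j^{1/4}
  \bigl(\Lambda+\ln(1/u_j)\bigr)\Bigr)=O(\eta\Lambda/r).
\]
The high buckets satisfy $\eta^6L/r<|x_j|\le(1+\eta)H/(\eta r)$. The dimension of
$w$ is thus $O_\eta(\ln(2H/L))$, which is at most $\eta^2\Lambda$ when $C_\eta$ is
large enough. By Lemma~\ref{lem:read}, the probe of Step~4 has strength
$(1+O(\eta))\Lambda/(2r)$. There are $O_\eta(\log(1/\eps))$ probes in all, and
their strengths are fixed in advance. By Proposition~\ref{prop:probe} and
Remark~\ref{rem:cost}, the number of samples, including those of Step~1, is always
at most
\[
  (1+O(\eta))\Lambda/\eps+O_\eta\bigl(\Lambda\log^2(1/\eps)\bigr).
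\]
The second term is at most $\eta\Lambda/\eps$ when $\eps\le1/C_\eta$.
\end{proof}

\begin{rem}
Taking $L=H$ gives the result for a known variance bound, under the sole
conditions that $\eps$ and $\delta$ are small in terms of $\eta$. If
$L\le\sigma\le H$ and $\ln(H/L)=o(\Lambda)$, the theorem gives \eqref{eq:subg}
with $K=1+o(1)$ and with the true standard deviation.
\end{rem}

\section{Optimality}

We show that Theorem~\ref{thm:main} is tight already for two-valued variables. Let
$\samp_\theta$ be the rotation of one qubit by the angle $\theta$, so that
$\samp_\theta\ket0=\cos\theta\ket0+\sin\theta\ket1$. The exponent obtained below
is the familiar one from phase estimation \cite{IH09}. We need a form of it that
is local in $\theta$ and uniform in $\delta$, and we derive it with the polynomial
method \cite{BBCMW01} from a classical Remez-type inequality. We denote by $T_m$
the Chebyshev polynomial of degree $m$, and we use the bounds
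$x\le\operatorname{arcosh}(1/\cos x)\le\tan x$ for $0\le x<\pi/2$.

\begin{lem}\label{lem:remez}
Let $0<w<\pi$, and let $F$ be a real trigonometric polynomial of degree at most
$m$ such that $|F(u)|\le1$ for $w\le|u|\le\pi$. Then
$|F(u)|\le\sqrt2\,e^{2m\tan(w/2)}$ for all real $u$.
\end{lem}

\begin{proof}
The function $F(u)^2+F(-u)^2$ is a polynomial of degree at most $2m$ in $\cos u$,
bounded by $2$ on $[-1,\cos w]$. The increasing affine map from this interval onto
$[-1,1]$ sends $1$ to $2/\cos^2(w/2)-1$. By the extremal growth of Chebyshev
polynomials, the function is everywhere at most
$2T_{2m}(2/\cos^2(w/2)-1)=2T_{4m}(1/\cos(w/2))\le2e^{4m\tan(w/2)}$.
\end{proof}

\begin{prop}\label{prop:angle}
Let $0<\rho\le1$, $0<w\le\eta\rho$ and $\Lambda\ge C_\eta$. Suppose that an
algorithm uses $n$ samples from $\samp_\theta$, and estimates $\theta$ with error
$w$ and success probability $1-\delta$ whenever $|\theta-\theta_0|\le\rho$. Then
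$n\ge(1-O(\eta))\Lambda/(2w)$.
\end{prop}

\begin{proof}
Cover $[\theta_0-w,\theta_0+w]$ by $\lceil1/\eta\rceil$ intervals of radius
$\eta w$. When $\theta=\theta_0$, the output falls in one of them, of center
$\theta_1$, with probability at least $\eta/4$. Let $f(\theta)$ be the probability
that the output falls in this interval. It is a trigonometric polynomial of degree
at most $2n$ with values in $[0,1]$. Moreover, $f(\theta)\le\delta$ when
$|\theta-\theta_0|\le\rho$ and $|\theta-\theta_1|>(1+\eta)w$.

To control the other angles, set $m=\lceil\ln(2/\delta)/\rho\rceil$ and
\[
  g(\theta)=T_{2m}\Bigl(\frac{\cos((\theta-\theta_0)/2)}{\cos(\rho/2)}\Bigr)
  \Big/\,T_{2m}\Bigl(\frac1{\cos(\rho/2)}\Bigr).
\]
This is a trigonometric polynomial of degree $m$ with $g(\theta_0)=1$ and
$|g|\le1$. It satisfies $|g(\theta)|\le2e^{-m\rho}\le\delta$ for
$\rho\le|\theta-\theta_0|\le\pi$. Hence $|fg|\le\delta$ outside the arc of radius
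$(1+\eta)w$ around $\theta_1$. Lemma~\ref{lem:remez}, evaluated at $\theta_0$,
gives
\[
  \eta/4\le\sqrt2\,\delta\,e^{(1+O(\eta))(2n+m)w}.
\]
Since $mw\le\eta(\Lambda+2)$, the claim follows by taking logarithms.
\end{proof}

\begin{thm}\label{thm:lower}
For every $\eta>0$ there is a constant $C_\eta$ such that the following holds when
$\Lambda\ge C_\eta$.
\begin{enumerate}
\item Let $\eps\le1/C_\eta$. An algorithm that achieves $|\mut-\mu|\le\eps H$ with
probability $1-\delta$, for all samplers over $\{-H,H\}$, uses at least
$(1-\eta)\Lambda/\eps$ quantum samples.
\item Let $\Delta>1$ and $\eps\le\min(1,\Delta^2-1)/C_\eta$. An algorithm that
achieves $|\mut-\mu|\le\eps\mu$ with probability $1-\delta$, for all samplers over
$\{0,1\}$ with $\phi\le\Delta\mu$, uses at least
$(1-\eta)\sqrt{\Delta^2-1}\,\Lambda/\eps$ quantum samples.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases the mean of $\samp_\theta$ is increasing on an interval
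$[\theta_0-\rho,\theta_0+\rho]$. We turn $\mut$ into an estimate of $\theta$ by
projecting it on the range of the mean and inverting, and then we apply
Proposition~\ref{prop:angle}.

In the first case the mean is $-H\cos2\theta$. Take $\theta_0=\pi/4$ and
$\rho=\eta$. The derivative of the mean is at least $2H\cos2\eta$ on the interval,
so we can take $w=\eps/(2\cos2\eta)\le\eta\rho$.

In the second case the mean is $\sin^2\theta$, and the promise holds when
$\sin\theta\ge1/\Delta$. Let $\theta_*=\arcsin(1/\Delta)$,
$\rho=\eta\sin\theta_*\cos\theta_*$ and $\theta_0=\theta_*+\rho$. On the interval,
the promise holds, and $\sin\theta$ and $\cos\theta$ are within a factor
$1\pm2\eta$ of their values at $\theta_*$. We can thus take
\[
  w=(1+O(\eta))\frac{\eps\sin^2\theta_*}{2\sin\theta_*\cos\theta_*}
   =(1+O(\eta))\frac{\eps}{2\sqrt{\Delta^2-1}}.
\]
The condition $w\le\eta\rho$ holds when
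$\eps\le\eta^2\cos^2\theta_*=\eta^2(\Delta^2-1)/\Delta^2$, which follows from the
hypothesis.
\end{proof}

\section{Applications}\label{sec:app}

We use Theorem~\ref{thm:main} as a black box in two settings where the bounds $L$
and $H$ are not given.

\subsection{Approximating the mean with relative error}

The next theorem sharpens the main result of \cite{HM19}. It matches the second
part of Theorem~\ref{thm:lower}.

\begin{thm}\label{thm:rel}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let
$\Delta>1$, $\eps\le\min(1,\Delta^2-1)/C_\eta$ and $\ln(1/\delta)\ge C_\eta$.
There is an algorithm that uses at most
\[
  (1+\eta)\,\frac{\sqrt{\Delta^2-1}}{\eps}\,\ln(1/\delta)
\]
quantum samples and, for every sampler with $\phi\le\Delta|\mu|$, achieves
$|\mut-\mu|\le\eps|\mu|$ with probability at least $1-\delta$.
\end{thm}

\begin{proof}
Let $\kappa=\sqrt{\Delta^2-1}$, so that $\sigma\le\kappa|\mu|$. By
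Fact~\ref{fact:KO}, we can find $\widehat\mu$ with
$|\widehat\mu-\mu|\le\eta|\mu|$ using $O((1+\kappa/\eta)\Lambda)$ samples. This is
at most $\eta\kappa\Lambda/\eps$ by the hypothesis on $\eps$. If $\widehat\mu=0$,
we output $0$. Otherwise, set $L=H=\kappa|\widehat\mu|/(1-\eta)$. Then
$\sigma\le H\le(1+O(\eta))\kappa|\mu|$. Theorem~\ref{thm:main}, with accuracy
$\eps/\kappa$, gives error $(1+O(\eta))\eps|\mu|$ using
$(1+\eta)\kappa\Lambda/\eps$ samples.
\end{proof}

\subsection{Approximating the mean when the variance is unknown}

Without prior information, we must first find the scale of the outcomes whose
probability is about $\eps^2$. The quantile algorithm of \cite{Ham21} does this
with $O(\Lambda/\eps)$ samples. In Appendix~\ref{app:quant} we obtain the leading
constant $1/2$ for this task.

\begin{lem}\label{lem:quant}
Let $\eps\le1/C_\eta$ and $\Lambda\ge C_\eta$. Given a sampler for a non-negative
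variable $V$, one can use $(1+O(\eta))\Lambda/(2\eps)$ quantum samples to find
$B\ge0$ such that, with probability at least $1-3\delta$,
\[
  \Pb(V>B)\le\eps^2\qquad\text{and}\qquad\Pb(V\ge B)\ge c_\eta\eps^2,
\]
where $c_\eta>0$ depends only on $\eta$.
\end{lem}

\begin{thm}\label{thm:free}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. If
$\eps\le1/C_\eta$ and $\ln(1/\delta)\ge C_\eta$, there is an algorithm that uses
at most $(3/2+\eta)\ln(1/\delta)/\eps$ quantum samples and, for every sampler,
achieves $|\mut-\mu|\le\eps\sigma$ with probability at least $1-\delta$.
\end{thm}

\begin{proof}
By Fact~\ref{fact:KO}, $O(\Lambda/\eta)$ samples give a value $y$ with
$|y-\mu|\le\eta\sigma$. Let $Y=X-y$, so that $\E[Y^2]\le(1+\eta^2)\sigma^2$, and
apply Lemma~\ref{lem:quant} to $|Y|$. If $B=0$, then
$|\E[Y]|\le\eps\,\E[Y^2]^{1/2}$ and we output $y$. Assume now that $B>0$.

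Let $Y_{[B]}$ denote $Y$ clipped to $[-B,B]$, and let $\nu^2=\E[Y_{[B]}^2]$. We
know that $\nu\ge\sqrt{c_\eta}\,\eps B$. Amplitude estimation
\cite[Theorem 12]{BHMT02}, followed by a median, estimates the square root of an
acceptance probability with error $O(1/t)$ and failure probability $\delta$ using
$O(t\Lambda)$ samples. We apply it to the probability $\nu^2/B^2$, with
$t=\lceil\eta/\eps\rceil$. This costs $O(\eta\Lambda/\eps)$ samples and determines
$\nu$ with additive error $O(\eps B/\eta)$. Combined with the lower bound on
$\nu$, it yields a value $L\ge\sqrt{c_\eta}\,\eps B$ such that
$L\le\nu\le O_\eta(L)$.

We can therefore choose $B'=O_\eta(L/\eps)$ with $B'\ge\max(B,\nu/(\eta\eps))$.
Let $\nu'^2=\E[Y_{[B']}^2]$. Since $\Pb(|Y|>B)\le\eps^2$,
\[
  L^2\le\nu'^2\le\nu^2+\eps^2B'^2\le(1+\eta^2)\eps^2B'^2.
\]
We apply Theorem~\ref{thm:main} to $Y_{[B']}$ with $L$ and
$H=2\eps B'=O_\eta(L)$. It estimates $\E[Y_{[B']}]$ with error $\eps\nu'$, using
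$(1+\eta)\Lambda/\eps$ samples. We output this estimate plus $y$.

The bias due to clipping is at most $\zeta=\E[(|Y|-B')_+]$. By the Cauchy--Schwarz
inequality, $\E[(|Y|-B')_+^2]\ge\zeta^2/\eps^2$. Using
$\nu'/\eps\le(1+\eta)B'$, we get
\[
  \E[Y^2]=\nu'^2+2B'\zeta+\E[(|Y|-B')_+^2]\ge\frac{(\nu'+\zeta/\eps)^2}{1+\eta}.
\]
The total error is thus at most $\eps\nu'+\zeta\le(1+O(\eta))\eps\sigma$, and the
total cost is $(3/2+O(\eta))\Lambda/\eps$.
\end{proof}

\section{Open questions}

Can the constant $3/2$ in Theorem~\ref{thm:free} be lowered to $1$? Classically,
not knowing the variance costs nothing to first order \cite{LV21}, and we do not
know whether this remains true with quantum samples. What is the optimal constant
for a fixed failure probability, such as $\delta=1/3$? Finally, our simulator
stores a number of copies of $\ket\psi$ that grows with the number of samples. Can
the same constant be reached with small memory and few additional gates?

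\appendix

\section{Hamiltonian simulation with the leading constant}\label{app:sim}

The argument follows \cite{BMPW24}. We use a slightly larger ancilla, which makes
the completion of the polynomials immediate.

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
\emph{The walk.}
Let $\Sigma'=\Sigma/\tau$. Using one more qubit, define
\[
  V=\begin{pmatrix}\Sigma'&\sqrt{I-\Sigma'^2}\\
                   \sqrt{I-\Sigma'^2}&-\Sigma'\end{pmatrix},\qquad
  \Pi=\ket0\bra0\otimes\ket\psi\bra\psi\otimes I,\qquad U=(2\Pi-I)V.
\]
The operator $V$ is a known Hermitian unitary, and $2\Pi-I$ costs two samples.
Since $U^{-1}=V(2\Pi-I)$, two samples are enough to apply $U$, $U^{-1}$ or $I$
according to a control register. The operator $(U+U^{-1})/2$ preserves the range
of $\Pi$ and acts on it as $A/\tau$. It is therefore enough to apply to $U$ the
function $e^{i\theta}\mapsto e^{i\tau\cos\theta}$.

\emph{The polynomials.}
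Shifting the contour of integration by $\pm i\eta$ shows that the $a$-th Fourier
coefficient of $e^{i\tau\cos\theta}$ has modulus at most
$e^{\tau\sinh\eta-\eta|a|}$. Hence, for an even integer
$m\le(1+\eta)\tau+O_\eta(\log(2/\xi))$, the Fourier series truncated at degree $m$
has uniform error at most $\xi^2/4$. Divide it by $1+\xi^2/4$, and write the
result as $f+ig$ with $f,g$ real. Then $f^2+g^2\le1$ and
$|f+ig-e^{i\tau\cos\theta}|\le\xi^2/2$. The function $f$ has only even
frequencies, and $g$ has only odd ones.

Put $z=e^{i\theta}$. By the Fej\'er--Riesz theorem, $1-f^2-g^2=|h|^2$ for a
Laurent polynomial $h$ in $z$ with exponents in $\{-m,-m+2,\dots,m\}$. The matrix
\[
  F(z)=\sum_aF_az^a=\begin{pmatrix}f&-z^{-1}g\\ zg&f\\ h&0\\ 0&h\end{pmatrix}
\]
has its exponents in the same set, and it is an isometry when $|z|=1$.

\emph{The circuit.}
The coefficient of $z^{2m}$ in $F^\dagger F=I$ gives $F_{-m}^\dagger F_m=0$. Let
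$P$ be the projector on the range of $F_m$. Then $(z^{-1}P+z(I-P))F$ is again an
isometry, and its exponents lie in $\{-m+1,-m+3,\dots,m-1\}$. By induction, $F$ is
a constant isometry followed by $m$ factors of the form $zP+z^{-1}(I-P)$. So
$F(U)$ costs $2m$ samples.

Four more samples multiply the second column of $F$ by $z$ and its second row by
$z^{-1}$. The upper block then becomes
$\bigl(\begin{smallmatrix}f&-g\\ g&f\end{smallmatrix}\bigr)$, which has the
eigenvector $(1,-i)/\sqrt2$ with eigenvalue $f+ig$. We start the ancilla in this
state. The inner product between the actual and the ideal outputs has real part at
least $1-\xi^2/2$, so their distance is at most $\xi$. The total cost is $2m+4$
samples.
\end{proof}

\section{Finding a quantile with high confidence}\label{app:quant}

We use the following two results.

\begin{fact}[{\cite[Section 3]{Ham21}}]\label{fact:Ham}
There is an absolute constant $c>0$ such that, for $0<p<1$, one can use
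$O(\Lambda/\sqrt p)$ samples of a variable $V$ to find a value $B_0$ satisfying
$\Pb(V>B_0)\le p$ and $\Pb(V\ge B_0)\ge cp$, with probability at least $1-\delta$.
\end{fact}

\begin{fact}[{\cite[Equation (1)]{YLC14}}]\label{fact:YLC}
Let $m$ be odd and $0<\eps<1$. Given a set of outcomes of unknown probability
$\lambda$, fixed-point search uses $m$ samples and fails with probability
\[
  T_m\Bigl(\sqrt{(1-\lambda)/(1-\eps^2)}\Bigr)^2\Big/\,
  T_m\Bigl(1/\sqrt{1-\eps^2}\Bigr)^2.
\]
When it does not fail, it returns a draw from the distribution conditioned on that
set.
\end{fact}

The failure probability in Fact~\ref{fact:YLC} is at most $4e^{-2m\eps}$ when
$\lambda\ge\eps^2$. The success probability is a polynomial of degree $m$ in
$\lambda$ that maps $[0,1]$ into $[0,1]$ and vanishes at $0$. By Markov's
inequality for polynomials, it is at most $m^2\lambda$.

Our procedure raises a threshold, as in minimum finding \cite{DH96}. It follows
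the $h$-th largest value seen so far, so that a few very rare outcomes cannot
raise the threshold too much.

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
Write $\bar F(x)=\Pb(V>x)$. We first apply Fact~\ref{fact:Ham} with
$p=\eps^2/\eta^2$. It uses $O(\eta\Lambda/\eps)$ samples, and we may assume that
$\bar F(B_0)\le\eps^2/\eta^2$ and $\Pb(V\ge B_0)\ge\eps^2$. Let $m$ be the least
odd integer above $1/(\eta\eps)$, and set
\[
  \beta=e^{-2/\eta},\qquad
  N=\Bigl\lceil\frac{\eta\Lambda}{2(1-3\eta)}\Bigr\rceil,\qquad
  G=\Bigl\lceil\frac{2\ln(1/\eta)}{\beta}\Bigr\rceil,\qquad
  h=\Bigl\lfloor\frac{\eta N}{G}\Bigr\rfloor.
\]
For $\Lambda\ge C_\eta$ we have $h\ge\eta N/(2G)>0$. We maintain a list that
initially holds $h$ copies of $B_0$, and we call its $h$-th largest entry the
\emph{threshold}. In each of $N$ rounds, we use Fact~\ref{fact:YLC} to search for
a value above the threshold, and we add it to the list if the search succeeds. The
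output $B$ is the final threshold. The rounds use $Nm=(1+O(\eta))\Lambda/(2\eps)$
samples.

\emph{The threshold is high enough.}
Call a round with threshold $x$ \emph{productive} if it returns a value $x'$ with
$\bar F(x')\le e^{-\beta}\bar F(x)$. The values $x'>x$ that violate this
inequality have total probability at most $(1-e^{-\beta})\bar F(x)$. Hence a round
with $\bar F(x)>\eps^2$ is unproductive with probability at most
$4\beta+\beta=5\beta$, whatever happened before.

The threshold never decreases, so every $h$ productive rounds divide its tail
probability by at least $e^\beta$. After $hG\le\eta N$ productive rounds, this
probability is at most $\eps^2$. If $\bar F(B)>\eps^2$, then at least $(1-\eta)N$
rounds had $\bar F(x)>\eps^2$ and were unproductive. This has probability at most
\[
  2^N(5\beta)^{(1-\eta)N}\le e^{-2(1-3\eta)N/\eta}\le\delta.
\]

\emph{The threshold is not too high.}
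Let $\mathcal R$ be the set of values $x$ with $\Pb(V\ge x)<c_\eta\eps^2$, where
$c_\eta\le1$. This set is upward closed, it has probability at most
$c_\eta\eps^2$, and it does not contain $B_0$. Each round returns an element of
$\mathcal R$ with conditional probability at most
$m^2c_\eta\eps^2\le4c_\eta/\eta^2$. The event $B\in\mathcal R$ requires $h$ such
rounds, so its probability is at most $2^N(4c_\eta/\eta^2)^h$. Since
$h\ge\eta N/(2G)$ and $N\ge\eta\Lambda/2$, this is at most $\delta$ for a small
enough constant $c_\eta$.
\end{proof}

\end{document}
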